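# Sharp and convergent wave-speed bounds for the compressible Euler equations with a composite equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the extremal wave speeds in the Riemann problem for the Euler equations when the pressure is a convex hydrodynamical pressure plus a barotropic term. We show that the factor two in the general bound of Favrie and Maier can be replaced by one, and that one is sharp. We then construct an iteration for arbitrary composite waves, which they left as an open problem. It needs no smallness or convexity assumption on the barotropic term. Every iterate is a guaranteed bound, and the iterates converge monotonically to the exact wave speeds, or to the extreme ones if there are several admissible solutions. For a Noble–Abel stiffened gas we also determine the best bound that uses only the maximal barotropic stiffness.

**Keywords.** Riemann problem, nonconvex equation of state, composite waves, maximum wave speed, monotone iteration

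## 1. Introduction

This paper asks how tight a guaranteed wave-speed bound can be for the compressible Euler equations with pressure
$$p=p_{\rm h}(v,e_{\rm h})+p_{\rm b}(v).$$
Here $v=1/\rho$, the hydrodynamical part $p_{\rm h}$ has convex isentropes, and the barotropic part $p_{\rm b}$ is only assumed to be nonincreasing. We first review the available estimates and then describe our results.

### 1.1. Riemann problems and wave-speed estimates

HLL-type and invariant-domain-preserving schemes need an upper bound on the speeds in a local Riemann problem. Any excess in the bound costs dissipation and time steps.

For a nonconvex equation of state, each outer wave may consist of several shocks and fans. Their construction goes back to Wendroff [12] and Liu [8]; see also [9]. The entropy changes from one piece to the next, which makes comparison with a simpler problem difficult. Uniqueness of the solution is also delicate, already for convex equations of state [10].

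### 1.2. Existing estimates and their limitations

Guermond and Popov [7] gave a convergent sequence of upper bounds for covolume gases, and direct estimates were derived in [11]. The method of [3] allows general equations of state, but bounds the speeds of a surrogate problem.

The closest work, and to our knowledge the best available for composite equations of state, is that of Favrie and Maier [4]. In terms of the mass flux $Q$ at the head of an outer wave, their Theorem 2.1 reads
$$Q^2\le Q_{\rm h}^2+2M. \tag{1.1}$$
Here $Q_{\rm h}$ is the mass flux of a computable hydrodynamical shock, and $M$ is the maximum of $-p_{\rm b}'$ on a computable interval. They obtain the constant one for a compressive shock across which $p_{\rm b}$ is concave.

Their Theorem 2.3 tightens (1.1) by an iteration. It requires smallness conditions and elementary waves with positive fundamental derivative, and its limit need not be exact. An iteration for composite waves is posed as an open problem in [4, Sect. 6].

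### 1.3. Present approach and main contributions

We parametrize waves by the total pressure and describe a whole composite wave as a fixed point of an envelope map. This description is borrowed from the small-data theory of Bianchini [1] and Bianchini and Bressan [2]. For gas dynamics, the map preserves order on compressions, and on expansions it can be replaced by a map of Volterra type. These two properties take the place of smallness.

- Theorem 2.2 proves $Q^2\le Q_{\rm h}^2+M$, with the same $Q_{\rm h}$ and $M$ as in (1.1). The constant is sharp.
- Theorem 2.3 gives an iteration for all composite waves. Its limit is the smallest bound that is valid for every admissible solution.
- Theorem 2.4 gives the optimal bound in terms of $M$ for a Noble–Abel stiffened gas. It is explicit up to scalar root finding, and it is exact when $p_{\rm b}=0$.

### 1.4. Paper organization

Section 2 fixes the setting and states the theorems. Section 3 proves comparison principles for one wave, and Section 4 matches the two waves. Section 5 treats the Noble–Abel stiffened gas, and Section 6 concludes.

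## 2. Preliminaries and notation

### 2.1. Assumptions on the equation of state

The specific internal energy is $e_{\rm h}+e_{\rm b}(v)$, and $p_{\rm b}=-e_{\rm b}'$. Adding a constant to the pressure, and the corresponding affine function of $v$ to the energy, leaves the Euler equations unchanged. We use this to set the constants $p_\infty$ and $q$ of [4] to zero.

Write $y=p_{\rm h}$ and $e_{\rm h}=\varepsilon(v,y)$. As in [4], both $(v,y)$ and $(v,s)$ are global coordinates, and we assume the following.

- **(A0)** The states are the pairs $v>b$, $y>0$, where $b\ge0$ is the covolume. The hydrodynamical equation of state is smooth, with entropy $s$ and temperature $T>0$. Each isentrope is a graph $y(v)$ over $(b,\infty)$ with $y'=-c_{\rm h}^2<0$ and $y''>0$.
- **(A1)** $\varepsilon_v\ge0$, $\varepsilon_y>0$, and $\varepsilon(v,y)\to0$ as $v\downarrow b$.
- **(A2)** $e_{\rm b}\in C^3$ and $\beta:=-p_{\rm b}'\ge0$.

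In the notation of [4], $\beta=\hat a_{\rm b}^2/v^2$. The Lagrangian sound speed is $c=(c_{\rm h}^2+\beta)^{1/2}$. The enthalpy $h=\varepsilon+e_{\rm b}+pv$ satisfies
$$dh=T\,ds+v\,dp,\qquad \partial_vh|_p=\varepsilon_v+\beta\varepsilon_y+y\ge y. \tag{2.1}$$
At fixed $p$, the states form a half-line of volumes on which $y$ is nondecreasing and $h$ increases to infinity. Hence $(p,h)$ are also coordinates, and they range over an open set.

Fix a front state $W$ and mark its quantities by the subscript $0$. Its Hugoniot locus is the zero set of
$$\mathcal H(v,p)=h(v,p)-h_0-\tfrac12(v+v_0)(p-p_0).$$
The hydrodynamical Hugoniot function
$$\mathcal H_{\rm h}(v,y)=\varepsilon(v,y)-\varepsilon_0+\tfrac12(y+y_0)(v-v_0)$$
is strictly increasing in $v$ and has one zero, $v=\xi_{\rm h}(y)$. Put
$$Q_{\rm h}(y)^2=\frac{y-y_0}{v_0-\xi_{\rm h}(y)},\qquad f^{\rm S}_{\rm h}(y)=\frac{y-y_0}{Q_{\rm h}(y)}.$$
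We use the classical facts that $Q_{\rm h}$ is nondecreasing, that $Q_{\rm h}(y_0)=c_{{\rm h},0}$, and that $f^{\rm S}_{\rm h}$ increases strictly to infinity; see [13], [10], and [4, Sect. 3.3].

Along an isentrope, $d\varepsilon=-y\,dv$. By (A1), this forces $y\to0$ as $v\to\infty$ and $y\to\infty$ as $v\downarrow b$. The isentrope of $W$ is therefore a decreasing graph $v=V_s(p)$ over $p>p_{\rm vac}:=p_{\rm b}(\infty)\ge-\infty$. Let $H_s(p)$ be its enthalpy.

Let $\Phi(p,H)$ be the volume of the state with pressure $p$ and enthalpy $\max\{H,H_s(p)\}$. This function is locally Lipschitz on $(p_{\rm vac},\infty)\times\mathbb R$, and by (2.1),
$$0\le\Phi_H\le\frac1{p-p_{\rm b}(V_s(p))},\qquad \Phi_p+\Phi\,\Phi_H=-\frac1{c^2}\quad\text{a.e.} \tag{2.2}$$
For a function $V$ of $p$ and a compact interval $J\subset(p_{\rm vac},\infty)$, define
$$G[V](p)=\Phi\Big(p,\;h_0+\int_{p_0}^pV\Big),\qquad 
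\mathcal D(J)=\{(p,v):p\in J,\ V_s(p)\le v\le G[v_0](p)\}.$$
The set $\mathcal D(J)$ is a compact set of states. Both $V_s$ and $G[v_0]$ have slope $-c_0^{-2}$ at $p_0$. Since $\varepsilon_y>0$, we have $G[v_0](p)<v_0$ for $p>p_0$.

### 2.2. Admissible waves

Let $I_P$ be the closed interval between $p_0$, the front, and $P$, the back. For a function on $I_P$, let $\operatorname{env}$ denote the infimum of its affine majorants if $P>p_0$, and the supremum of its affine minorants if $P<p_0$.

**Definition 2.1.** An *admissible wave* from $W$ to the pressure $P$ is a continuous, strictly decreasing function $V$ on $I_P$ with two properties:

1. For each $p\in I_P$ there is a state with pressure $p$ and enthalpy $H(p)=h_0+\int_{p_0}^pV$.
2. The volumes $G(p)$ of these states satisfy $V=\operatorname{env}G$.

Points with $V=G$ are *contact points*. On each component of the complement, $V$ is affine and is the Rayleigh line of a shock. The sign of $V-G$ there is the condition for a viscous profile without heat conduction [5], with tangencies allowed.

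We show in Section 3.1 that admissible waves are self-similar entropy solutions, and that they include the compressive and expansive waves of [4]. We do not require the number of shocks to be finite.

The velocity change and the head flux of a wave are
$$f[V]=\int_{p_0}^P\sqrt{-(\operatorname{env}V)'}\,dp,\qquad Q[V]=(-V'(p_0))^{-1/2}.$$
For $P=p_0$ we set $f=0$ and $Q=c_0$. We also use $f[V]$ for any bounded $V$ with $V(p_0)=v_0$ and $(P-p_0)(v_0-V)\ge0$.

Given data $W^L,W^R$, put $\Delta u=u^L-u^R$. An *admissible solution* is a pair of admissible waves $V^L,V^R$ to a common pressure $p^*$ such that
$$f[V^L]+f[V^R]=\Delta u.$$
Thus vacuum is excluded. The extremal speeds are
$$\lambda_1^-=u^L-v^LQ[V^L],\qquad \lambda_3^+=u^R+v^RQ[V^R], \tag{2.3}$$
so it suffices to bound the two head fluxes. Below, $K$ stands for $L$ or $R$, and $K'$ is the other side.

### 2.3. Strategy and main results

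We take the following quantities from [4, Thm. 2.1]. For the front state $W^K$, let $\bar q^K$ and $\underline q^K$ solve
$$f_{\rm h}^{\rm S}(\bar q^K)=\max\{\Delta u,0\},\qquad f_{\rm h}^{\rm S}(\underline q^K)=\min\{\Delta u,0\}.$$
Set
$$\bar y^K=\max\{\bar q^K,\,y^K+p^{K'}-p^K\},\qquad \underline y^K=\min\{\underline q^K,\,y^K+p^{K'}-p^K\},$$
and $\bar v^K=\xi_{\rm h}(\bar y^K)$, $\underline v^K=\xi_{\rm h}(\underline y^K)$. If $\underline q^K$ does not exist or $\underline y^K\le0$, put $\underline v^K=\infty$.

**Theorem 2.2 (Sharp general bound).** *Every admissible solution satisfies*
$$Q[V^K]^2\le Q_{\rm h}(\bar y^K)^2+\sup_{\bar v^K\le\tau\le\underline v^K}\beta(\tau). \tag{2.4}$$
*Equality holds if $p_{\rm b}$ is affine and the data differ only by $u^L<u^R$.*

The iteration rests on lower and upper bounds for the waves from $W$ to a given pressure $P$. For $P>p_0$, set
$$\underline V_0=V_s,\quad \bar V_0=v_0,\qquad \underline V_{n+1}=\operatorname{env}G[\underline V_n],\quad \bar V_{n+1}=\operatorname{env}G[\bar V_n]. \tag{2.5}$$
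For $p_{\rm vac}<P<p_0$, let $V\oplus_p\ell$ equal $V$ on $[p,p_0]$ and $\ell$ on $[P,p)$. Define
$$\mathcal S[V](p)=\sup\{\ell(p):\ \ell\text{ affine},\ \ell\le G[V\oplus_p\ell]\text{ on }I_P\},$$
and set
$$\underline V_0=v_0,\qquad \bar V_n=\mathcal S[\underline V_n],\qquad \underline V_{n+1}=\mathcal S[\bar V_n]. \tag{2.6}$$
Applying these constructions to both initial states gives the residuals
$$\underline F_n(P)=f[\bar V_n^L]+f[\bar V_n^R]-\Delta u,\qquad 
\bar F_n(P)=f[\underline V_n^L]+f[\underline V_n^R]-\Delta u.$$

The upper starting value is
$$\bar P_0=\max\{p^R,\ p^L+\hat Q\max(\Delta u,0)\},\qquad \hat Q^2=Q_{\rm h}(\bar y^L)^2+\max_{[\bar v^L,v^L]}\beta.$$
A lower starting value is any $\underline P_0\in(p_{\rm vac},\min\{p^L,p^R\}]$ with $\bar F_k(\underline P_0)\le0$ for some $k$. If $\Delta u\ge0$, one may take $\min\{p^L,p^R\}$.

Let $\underline c^K>0$ be a lower bound for $c$ on $\mathcal D^K([\underline P_0,\bar P_0])$, and put $Z=(1/\underline c^L+1/\underline c^R)^{-1}$. We iterate with acoustic corrections, in the spirit of Godunov [6]:
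$$\bar P_{n+1}=\bar P_n-Z\max\{\underline F_n(\bar P_n),0\},\qquad 
\underline P_{n+1}=\underline P_n-Z\min\{\bar F_n(\underline P_n),0\}. \tag{2.7}$$
To convert pressures into speeds, define
$$Q_{\max}(P)^2=\sup\Big(\{c_0^2\}\cup\Big\{\frac{p-p_0}{v_0-v}:\ \mathcal H(v,p)=0,\ p\in I_P,\ v\neq v_0\Big\}\Big).$$

**Theorem 2.3 (Convergent bounds for composite waves).** *Assume (A0)–(A2). A lower starting value exists if and only if there is an admissible solution. In that case put*
$$\Lambda^K_n=\max\{Q^K_{\max}(\underline P_n),\,Q^K_{\max}(\bar P_n)\}.$$

*(a) For every $n$, every admissible solution satisfies $\underline P_n\le p^*\le\bar P_n$ and $Q[V^K]\le\Lambda_n^K$.*

*(b) With extrema taken over all admissible solutions, and all of them attained,*
$$\underline P_n\uparrow\min p^*,\qquad \bar P_n\downarrow\max p^*,\qquad \Lambda_n^K\downarrow\max Q[V^K].$$

*(c) If $p_{\rm b}(V_s^K(\bar P_0))-p_{\rm b}(v^K)\le y^K$ on both sides, then the admissible solution is unique and $\bar P_n-\underline P_n$ decays geometrically.*

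The last theorem concerns the Noble–Abel stiffened gas, for which $\varepsilon=(v-b)y/(\gamma-1)$ with $\gamma>1$. Given $W$ and $M\ge0$, define, for $0\le\delta<2(v_0-b)/(\gamma+1)$,
$$\theta=\frac{v_0-b-\delta}{\gamma-1},\qquad
\chi(\delta)=\frac{2\gamma y_0}{2(v_0-b)-(\gamma+1)\delta}+M\cdot
\begin{cases}1,&\delta\le\theta,\\[2pt] \dfrac{\theta^2}{\delta(2\theta-\delta)},&\delta>\theta.\end{cases}$$
The function $\chi$ is continuous and increases to infinity.

Let $\delta_M(P)$ solve $\delta\chi(\delta)=\max\{P-p_0,0\}$. Put $Q_M(P)=\chi(\delta_M(P))^{1/2}$ and
$$f_M(P)=\begin{cases}\delta_M(P)\,Q_M(P),&P\ge p_0,\\[4pt]
\dfrac{2(v_0-b)c_{{\rm h},0}}{\gamma-1}\Big[\Big(1+\dfrac{P-p_0}{y_0}\Big)^{\frac{\gamma-1}{2\gamma}}-1\Big],&p_0-y_0<P<p_0.\end{cases}$$
This function is strictly increasing.

**Theorem 2.4 (Optimal bound for a given stiffness).** *For the Noble–Abel stiffened gas, let $M^K<\infty$ be an upper bound for $\beta$ on $[\bar v^K,\underline v^K]$. Form $f_M^K$ and $Q_M^K$ from $W^K$ and $M^K$. If*
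$$f_M^L(\hat P)+f_M^R(\hat P)\ge\Delta u, \tag{2.8}$$
*then every admissible solution satisfies $p^*\le\hat P$ and $Q[V^K]\le Q_M^K(\hat P)$.*

*If equality holds in (2.8), the bound is optimal in the following sense. Fix $v,u,y,p$ in both initial states, and let each side carry any barotropic law compatible with these values and with $0\le\beta\le M^K$. Then the supremum of $Q[V^K]$ is $Q_M^K(\hat P)$. For mirror-symmetric data with $M^L=M^R$, the same law may be used on both sides.*

## 3. Comparison principles for the left wave

Throughout this section the front state $W$ is fixed. Right waves are obtained by reflection.

### 3.1. Structure of admissible waves

**Lemma 3.1.** *Let $V$ be admissible and put $C=(-V')^{-1/2}$.*

*(a) The entropy of the states $(p,G(p))$ is nondecreasing from front to back. These states lie in $\mathcal D(I_P)$, and $G=G[V]$.*

*(b) Almost everywhere, $c(a)\le C(p)\le Q[V]$. Here $c(a)$ is the sound speed at the nearest contact point $a$ at or ahead of $p$.*

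*(c) Either $Q[V]=c_0$, or the wave begins with a shock of mass flux $Q[V]$. In both cases $c_0\le Q[V]\le Q_{\max}(P)$.*

*(d) The wave defines a self-similar entropy solution.*

*Proof.* By (2.1), $T\,ds=(V-G)\,dp$, which is nonnegative from front to back. Hence $H\ge H_s$. Since $V$ decreases, also $H\le h_0+v_0(p-p_0)$. This proves (a).

The function $C$ is nonincreasing from front to back, because $V$ is an envelope. At a contact point $a$, (2.2) gives $G'(a)=-c(a)^{-2}$. The sign of $V-G$ then gives $C\ge c(a)$ for the one-sided derivative behind $a$. As $C$ is constant across shocks, (b) follows, and so does $Q[V]\ge c_0$.

If contact points accumulate at $p_0$, then $V'(p_0)=G'(p_0)$. Otherwise $V$ is affine up to the next contact point, which therefore lies on the Hugoniot locus of $W$. This proves (c).

Finally, put $U=u_0-\int_{p_0}^pdp/C$, $E=H-pV$ and $\zeta=-C$. Then
$$\zeta\,dV=-dU,\qquad \zeta\,dU=dp,\qquad \zeta\,d(E+U^2/2)=d(pU).$$
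The generalized inverse $p(\zeta)$ is monotone and takes its values at contact points almost everywhere. After this substitution, the three identities are the Lagrangian Euler equations in the similarity variable $\zeta$. The entropy inequality follows from (a). ∎

The waves of [4] are finite compressive or expansive sequences of shocks and fans with ordered speeds. Each shock from $W^-$ to $W^+$ satisfies the Oleĭnik–Liu chord condition: no Hugoniot state of $W^-$ between $W^-$ and $W^+$ has a larger mass flux. We read "between" as referring to pressure and volume.

**Lemma 3.2.** *Every such wave is admissible.*

*Proof.* Join the isentropic arcs and Rayleigh lines into a graph $V(p)$. The Eulerian speed satisfies $d(U-VC)=-V\,dC$. The ordering of speeds therefore makes $V$ concave for a compression and convex for an expansion.

By (2.1) and the Rankine–Hugoniot relation, $H$ is the true enthalpy on the fans and at the ends of the shocks. It remains to show that, inside a shock, $(p,H(p))$ is a state and $(p-p^-)(V-G)\ge0$.

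Let $p_1$ be the furthest pressure up to which this holds. It also holds at $p_1$, because the entropy has not decreased. Suppose $p_1\ne p^+$. Then $V(p_1)=G(p_1)$, and the sign is wrong at points $p$ arbitrarily close behind $p_1$.

Let $\mathcal H$ be the Hugoniot function of $W^-$. The value $\mathcal H(V(p),p)=h(V(p),p)-H(p)$ has the sign of $V-G$. Moreover, $\mathcal H_p=\varepsilon_y+(v-v^-)/2>0$ for $v\ge v^-$. At the points just found we thus have
$$\mathcal H(V(p),p)<0<\mathcal H(v^-,p)\qquad\text{for a compression},$$
$$\mathcal H(V(p_1),p)<0<\mathcal H(V(p),p)\qquad\text{for an expansion}.$$
In both cases there is a Hugoniot state at pressure $p$ with volume strictly between $v^-$ and $V(p)$. Its mass flux exceeds that of the shock, which is a contradiction. ∎

### 3.2. The leading shock

The factor two in (1.1) comes from estimating the barotropic contributions to pressure and to energy separately. The next lemma treats them together.

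**Lemma 3.3.** *Let a Rankine–Hugoniot jump of mass flux $Q$ join $W$ to $(v_1,y_1)$, and let $\beta\le M$ between $v_0$ and $v_1$. Then*
$$Q^2\le Q_{\rm h}(y_1)^2+M.$$
*If $v_1>v_0$, then also $Q^2\le c_{{\rm h},0}^2+M$.*

*Proof.* We may assume $\mu:=Q^2-M>0$. The function
$$Y(v)=p_0+Q^2(v_0-v)-p_{\rm b}(v)$$
runs from $y_0$ to $y_1$ and satisfies $-Y'\ge\mu$. In particular, it is positive between $v_0$ and $v_1$. Subtracting the barotropic energy from the Rankine–Hugoniot relation gives
$$\varepsilon(v_1,y_1)-\varepsilon_0=\int_{v_1}^{v_0}Y\,dv. \tag{3.1}$$

Put $w=v_0-(y_1-y_0)/\mu$. If $v_1<v_0$, then $y_1>y_0$, $w\le v_1$, and
$$\int_{v_1}^{v_0}Y\,dv\le\frac{y_1^2-y_0^2}{2\mu}=\tfrac12(y_1+y_0)(v_0-w).$$
Since $\varepsilon_v\ge0$, either $w\le b$ or $\mathcal H_{\rm h}(w,y_1)\le0$. In both cases $w\le\xi_{\rm h}(y_1)$, which means $\mu\le Q_{\rm h}(y_1)^2$.

If $v_1>v_0$, then $y_1<y_0$, $w\ge v_1$, and the displayed inequality is reversed. Hence $\mathcal H_{\rm h}(w,y_1)\ge0$ and $w\ge\xi_{\rm h}(y_1)$. This gives $\mu\le Q_{\rm h}(y_1)^2\le c_{{\rm h},0}^2$. ∎

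**Proposition 3.4.** *Let $V$ be an admissible wave to $P\ne p_0$. Let $\tilde y>0$ be such that $\tilde y-y_0$ has the sign of $P-p_0$, and suppose that*
$$|P-p_0|\le|\tilde y-y_0|\qquad\text{or}\qquad |f[V]|\le|f_{\rm h}^{\rm S}(\tilde y)|.$$
*If $\beta\le M$ between $v_0$ and $\tilde v=\xi_{\rm h}(\tilde y)$, then $Q[V]^2\le Q_{\rm h}(\max\{\tilde y,y_0\})^2+M$.*

*Proof.* The claim is clear if $Q[V]=c_0$ or $Q[V]\le Q_{\rm h}(\tilde y)$. Otherwise the wave begins with a shock. Let $\Pi_1$ and $\delta_1$ be the moduli of its pressure and volume jumps, and put $\tilde\Pi=|\tilde y-y_0|$, $\tilde\delta=|\tilde v-v_0|$. The hypothesis gives
$$\Pi_1\le\tilde\Pi\qquad\text{or}\qquad \Pi_1\delta_1\le\tilde\Pi\tilde\delta. \tag{3.2}$$
Since $\Pi_1/\delta_1>\tilde\Pi/\tilde\delta$, either alternative implies both $\delta_1<\tilde\delta$ and $\Pi_1\delta_1\le\tilde\Pi\tilde\delta$. Thus $\beta\le M$ across the shock, and Lemma 3.3 settles the expansive case.

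In the compressive case, (3.1), (A2) and (A1) give
$$\varepsilon(v_1,y_1)-\varepsilon_0\le y_0\delta_1+\tfrac12\Pi_1\delta_1\le y_0\tilde\delta+\tfrac12\tilde\Pi\tilde\delta=\varepsilon(\tilde v,\tilde y)-\varepsilon_0\le\varepsilon(v_1,\tilde y)-\varepsilon_0. \tag{3.3}$$
Hence $y_1\le\tilde y$, and Lemma 3.3 gives the claim. ∎

### 3.3. Compressive composite waves

We first record a quantitative form of the classical majorization inequality.

**Lemma 3.5.** *Let $x_1,x_2$ be continuous, convex and nondecreasing on $[0,\Pi]$, with $x_i(0)=0$. Then*
$$\int_0^\Pi\sqrt{x_1'}\le\int_0^\Pi\sqrt{x_2'}+\sqrt{2\Pi\max(x_1-x_2)}.$$
*Consequently, for either sign of $P-p_0$,*
$$f[V_2]\le f[V_1]+\sqrt{2|P-p_0|\sup(V_1-V_2)}.$$
*In particular, $f$ reverses order and is continuous under uniform convergence.*

*Proof.* For $\eta>0$, concavity of the square root gives
$$\sqrt{x_1'}\le\sqrt{x_2'}+\sqrt\eta+\frac{x_1'-x_2'}{2\sqrt{x_2'+\eta}}.$$
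The weight $1/(2\sqrt{x_2'+\eta})$ is positive and nonincreasing. By the second mean value theorem, the integral of the last term is at most $\max(x_1-x_2)/(2\sqrt\eta)$. Optimizing in $\eta$ proves the first inequality. For the second, apply it to the functions $|\operatorname{env}V_i-v_0|$ of $|p-p_0|$. ∎

**Proposition 3.6.** *Let $P>p_0$.*

*(a) The sequences (2.5) converge monotonically and uniformly to admissible waves, $\underline V_n\uparrow\underline V$ and $\bar V_n\downarrow\bar V$. Every admissible wave to $P$ lies between $\underline V$ and $\bar V$.*

*(b) If $\mathcal H(v_1,p_1)=0$ with $v_1<v_0$ and $p_0<p_1\le P$, then $\bar V$ lies above the chord from $(p_0,v_0)$ to $(p_1,v_1)$. Hence $Q[\bar V]=Q_{\max}(P)$.*

*(c) At fixed $p$, both $\underline V(p)$ and $\bar V(p)$ are nondecreasing in $P$.*

*Proof.* By (2.2), the map $V\mapsto\operatorname{env}G[V]$ preserves order. Since $G[V_s]=V_s$ and $G[v_0]\le v_0$, both sequences are monotone and stay between $V_s$ and $v_0$. They are equi-Lipschitz, so they converge uniformly to fixed points.

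These fixed points lie above $V_s$, so $H\ge H_s$ and the truncation in $\Phi$ is inactive. They are concave, and smaller than $v_0$ for $p>p_0$, so they decrease strictly. They are therefore admissible.

By Lemma 3.1, any admissible wave is a fixed point between $V_s$ and $v_0$. Induction places it between all the iterates. This proves (a).

Let $\ell$ be the chord in (b). Then $\bar V_0\ge\ell$ on $[p_0,p_1]$. If $\bar V_n\ge\ell$ there, the Rankine–Hugoniot relation gives
$$G[\bar V_n](p_1)\ge\Phi(p_1,h(v_1,p_1))\ge v_1.$$
Concavity yields $\bar V_{n+1}\ge\ell$. Thus $Q[\bar V]\ge Q_{\max}(P)$, and Lemma 3.1(c) gives equality.

Part (c) follows by induction, because enlarging the interval can only raise a concave envelope. ∎

### 3.4. Expansive composite waves

For $P<p_0$ the map $G$ reverses order, so the preceding argument does not apply. The advantage of $\mathcal S$ is that $\mathcal S[V](p)$ depends only on the values of $V$ ahead of $p$.

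**Proposition 3.7.** *Let $p_{\rm vac}<P<p_0$.*

*(a) There is exactly one admissible wave $V$ to $P$. The sequences (2.6) satisfy $\underline V_n\uparrow V$ and $\bar V_n\downarrow V$. Their errors are at most $A^{n+1}/n!$, with $A$ uniform for $P$ in compact subsets of $(p_{\rm vac},p_0]$.*

*(b) $Q[V]=Q_{\max}(P)$.*

*(c) Write $f(P)=f[V]$. If $p_{\rm vac}<\tilde P<P\le p_0$ and $c\ge\underline c$ on $\mathcal D(I_{\tilde P})$, then*
$$\frac{P-\tilde P}{2Q_{\max}(\tilde P)}\le f(P)-f(\tilde P)\le\frac{P-\tilde P}{\underline c}.$$

*Proof. Existence.* The map $\operatorname{env}G$ is continuous and compact on
$$\{V\in C(I_P):v_0\le V\le G[v_0]\},$$
and it maps this set into itself. Schauder's theorem gives a fixed point $V$. It is convex and larger than $v_0$ for $p<p_0$, so it decreases strictly.

Wherever $H<H_s$, we have $V\le G[V]=V_s$, and hence $(H-H_s)'\le0$. Since $H(p_0)=H_s(p_0)$, there are no such points in $[P,p_0]$. Thus $V$ is admissible.

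*Every admissible wave satisfies $\mathcal S[V]=V$.* If $\ell$ supports $V$ at $p$, then
$$\ell\le V\le G[V]\le G[V\oplus_p\ell].$$
Hence $\mathcal S[V]\ge V$.

Conversely, suppose that a line $\ell$ in the definition of $\mathcal S[V](p)$ has $\ell(p)>V(p)$. Let $a'\le p\le a$ be the nearest contact points. On $[p,p_0]$ we have $G[V\oplus_p\ell]=G[V]$, so $\ell(a)\le V(a)$. Thus $a>p$, and the affine function $\ell-V$ on $[a',a]$ is positive on $[a',p]$. It follows that
$$G[V\oplus_p\ell](a')\le G[V](a')=V(a')<\ell(a'),$$
which is a contradiction.

*Convergence and uniqueness.* The map $\mathcal S$ reverses order, and $v_0\le\mathcal S[V_1]\le G[v_0]$ for every bounded measurable $V_1\ge v_0$. Let $N$ bound $\Phi_H$ on $I_P\times\mathbb R$; such a bound exists by (2.2).

Suppose $\ell\le G[V_1\oplus_{p_1}\ell]$, and put $\eta=N\|V_1\oplus_{p_1}\ell-V_2\oplus_{p_2}\ell\|_{L^1}$. Then
$$\ell-\eta\le G[V_2\oplus_{p_2}\ell]\le G[V_2\oplus_{p_2}(\ell-\eta)].$$
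Taking $V_1=V_2$ shows that $\mathcal S[V_1]$ is lower semicontinuous, so the iterates are measurable. Taking $p_1=p_2=p$ gives
$$|\mathcal S[V_1](p)-\mathcal S[V_2](p)|\le N\int_p^{p_0}|V_1-V_2|.$$
Every admissible $V$ therefore satisfies
$$|\mathcal S^k[v_0]-V|\le\max(G[v_0]-v_0)\,\frac{(N(p_0-P))^k}{k!}.$$
This proves uniqueness and the error bound. Since $\mathcal S$ reverses order and all iterates lie above $v_0$, the even iterates increase and the odd ones decrease. This proves (a).

*Head flux.* Suppose a Hugoniot state $(v_1,p_1)$ with $p_1\in[P,p_0)$ has mass flux larger than $Q[V]$. By convexity, its chord lies strictly below $V$ on $[p_1,p_0)$. Hence $H(p_1)<h(v_1,p_1)$, and $V(p_1)\le G(p_1)<v_1$. This contradicts the position of the chord and proves (b).

*Dependence on $P$.* Let $\tilde V$ be the wave to $\tilde P$, and let $a'\le P\le a$ be its nearest contact points. If $a=P$, then $V=\tilde V|_{I_P}$ by uniqueness, and (c) follows from Lemma 3.1(b).

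Otherwise $[a',a]$ is a shock. By (b), the admissible wave from the state at $a$ to the pressure $P$ has head flux at most the flux of this shock. Being convex, it lies above $\tilde V$. Attaching it to $\tilde V|_{[a,p_0]}$ gives a convex function, and hence an admissible wave, which must be $V$.

Thus $V\ge\tilde V$ on $I_P$, with equality on $[a,p_0]$. Lemmas 3.5 and 3.1(b) now give the upper bound in (c).

For the lower bound, (2.2) gives $G[\tilde V]'=-c^{-2}+\Phi_H\cdot(\tilde V-G[\tilde V])<0$. Therefore
$$V(P)=G[V](P)\le G[\tilde V](P)\le\tilde V(a').$$
Put $D=\tilde V(a')-\tilde V(a)$. By the Cauchy–Schwarz inequality, $\int_P^a\sqrt{-V'}\le\sqrt{D(a-P)}$. Using Lemma 3.1(b), we obtain
$$f(P)-f(\tilde P)\ge\int_{\tilde P}^{a'}\sqrt{-\tilde V'}+\sqrt D\big(\sqrt{a-a'}-\sqrt{a-P}\big)\ge\frac{a'-\tilde P}{Q[\tilde V]}+\frac{P-a'}{2Q[\tilde V]}.$$
This proves (c). ∎

### 3.5. The extremal pressure functions

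For all $P>p_{\rm vac}$, put $\underline f_n(P)=f[\bar V_n]$ and $\bar f_n(P)=f[\underline V_n]$. By the preceding results, $\underline f_n\uparrow\underline f$ and $\bar f_n\downarrow\bar f$. The limits are the minimum and the maximum of $f[V]$ over the admissible waves to $P$. The minimum is attained by a wave with head flux $Q_{\max}(P)$.

**Lemma 3.8.** *(a) Let $J\ni p_0$ be a compact interval and let $c\ge\underline c$ on $\mathcal D(J)$. For $g=\underline f$ or $g=\bar f$, and $P<P'$ in $J$,*
$$g(P')-g(P)\le(P'-P)/\underline c.$$

*(b) The function $\underline f$ is lower semicontinuous. If $P_n\to P$, then*
$$\liminf\underline f_n(P_n)\ge\underline f(P),\qquad \limsup\bar f_n(P_n)\le\bar f(P).$$

*(c) The function $Q_{\max}$ is upper semicontinuous.*

*Proof.* For (a), it suffices to treat the two sides of $p_0$ separately. Below $p_0$, use Proposition 3.7(c). Above $p_0$, split the integral for $g(P')$ at $P$. The first part is at most $g(P)$, by Proposition 3.6(c) and Lemma 3.5. The second is at most $(P'-P)/\underline c$, by Lemma 3.1(b).

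For (b), note that on $P\le p_0$ the convergence is locally uniform and the limit is continuous. For $P>p_0$, rescale $I_P$ to $[0,1]$. Each iterate then depends continuously on $P$ in the uniform norm, so $\underline f_n$ and $\bar f_n$ are continuous by Lemma 3.5. They lie between $0$ and $\sqrt{v_0(P-p_0)}$, which gives continuity at $p_0$ too. Monotonicity in $n$ now gives (b).

For (c), let $P_n\to P$. Each $Q_{\max}(P_n)$ is either $c_0$ or the flux of a shock whose back state lies in a fixed set $\mathcal D(J)$. Pass to a convergent subsequence of these states.

If their pressures tend to $p_0$, the fluxes tend to $c_0$, because both boundaries of $\mathcal D(J)$ have slope $-c_0^{-2}$ there. Otherwise the limit is a Hugoniot state with pressure in $I_P$ and volume different from $v_0$. In both cases the limiting flux is at most $Q_{\max}(P)$. ∎

## 4. Matching conditions

### 4.1. General bounds

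*Proof of Theorem 2.2.* We take $K=L$. The case $p^*=p^L$ is immediate.

Let $p^*>p^L$. If $p^*\le p^R$, then $p^*-p^L\le\bar y^L-y^L$. If $p^*>p^R$, then $f[V^R]>0$, so $0<f[V^L]\le\Delta u\le f_{\rm h}^{\rm S}(\bar y^L)$. In both cases Proposition 3.4 applies with $\tilde y=\bar y^L$.

For $p^*<p^L$, the same argument with reversed inequalities applies with $\tilde y=\underline y^L$. If $\underline v^L=\infty$, use Lemmas 3.1(c) and 3.3 directly. Since $c_{{\rm h},0}\le Q_{\rm h}(\bar y^L)$, we obtain (2.4).

In the stated equality case, $\bar y^K=y^K$, and the right side of (2.4) is the squared sound speed of $W^K$. By Lemma 3.1(c), the left side is at least this large. ∎

**Remark 4.1.** The proof of (2.4) uses only the Rankine–Hugoniot relation and the monotonicity of the volume along each outer wave. It therefore covers all compressive or expansive waves of [4], whichever entropy condition is imposed.

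For such waves it also extends to sign-changing $\beta$, as in a van der Waals fluid. Without (A2), the first inequality of (3.3) acquires an additional term of at most
$$D=\max_{\bar v\le\tau\le v_0}\int_\tau^{v_0}\big(p_{\rm b}(v_0)-p_{\rm b}(v)\big)\,dv.$$
Choose $y'$ with $\varepsilon(\bar v,y')\ge\varepsilon(\bar v,\bar y)+D$. The same proof then gives
$$Q^2\le Q_{\rm h}(y')^2+\max\Big\{0,\ \sup_{[\bar v,\underline v]}\beta\Big\}.$$

### 4.2. Iterative estimates for composite waves

*Proof of Theorem 2.3.* Put $\underline F=\underline f^L+\underline f^R-\Delta u$ and $\bar F=\bar f^L+\bar f^R-\Delta u$. Then
$$\underline F_n\le\underline F\le\bar F\le\bar F_n.$$
Every star pressure satisfies $\underline F(p^*)\le0\le\bar F(p^*)$. Conversely, every zero of $\underline F$ or $\bar F$ is a star pressure, because the extremal waves are admissible.

*Starting values.* Let $P\ge\bar P_0$, so that $\underline f^R(P)\ge0$. If $\underline f^L(P)\le\max\{\Delta u,0\}$, then Proposition 3.4 bounds the head flux of the corresponding left wave by $\hat Q$. Lemma 3.1(b) then gives $\underline f^L(P)\ge(P-p^L)/\hat Q$. By the choice of $\bar P_0$, the following holds for $n=0$:
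$$\underline F(\bar P_n)\ge0,\qquad \underline F>0\ \text{ on }(\bar P_n,\infty). \tag{4.1}$$

On $(p_{\rm vac},\min\{p^L,p^R\}]$, the function $\underline F=\bar F$ increases strictly by Proposition 3.7(c). A lower starting value therefore satisfies, for $n=0$,
$$\bar F(\underline P_n)\le0,\qquad \bar F<0\ \text{ on }(p_{\rm vac},\underline P_n). \tag{4.2}$$
If an admissible solution exists, Proposition 3.7(c) gives $\bar F(P)<0$ whenever $p_{\rm vac}<P<\min\{p^*,p^L,p^R\}$. Then $\bar F_k(P)<0$ for large $k$, so $P$ is a lower starting value. The converse follows from the limit constructed below.

*Proof of (a).* Assume (4.1) and $\bar P_n\ge\underline P_0$, and suppose $\bar P_{n+1}<\bar P_n$. For $P\in[\bar P_{n+1},\bar P_n]$ with $P\ge\underline P_0$, Lemma 3.8(a) gives
$$\underline F(P)\ge\underline F_n(\bar P_n)-\frac{\bar P_n-P}{Z}=\frac{P-\bar P_{n+1}}Z.$$
Since $\underline F(\underline P_0)\le0$, this forces $\bar P_{n+1}\ge\underline P_0$. It also proves (4.1) for $n+1$. The symmetric argument, using $\bar F(\bar P_0)\ge0$, proves (4.2) and $\underline P_n\le\bar P_0$ for all $n$.

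Every star pressure thus lies in $[\underline P_n,\bar P_n]$. The function $Q^K_{\max}$ is nondecreasing as its argument moves away from $p^K$, so $\Lambda_n^K$ is its maximum on this interval. Lemma 3.1(c) completes the proof of (a).

*Proof of (b).* The pressure sequences are monotone and bounded. Let $\underline P$ and $\bar P$ be their limits. By (2.7), $\limsup\underline F_n(\bar P_n)\le0$, so Lemma 3.8(b) gives $\underline F(\bar P)\le0$. On the other hand, (4.1) and Lemma 3.8(a) give
$$\underline F(\bar P)\ge-(\bar P_n-\bar P)/Z\longrightarrow0.$$
Hence $\underline F(\bar P)=0$, and in the same way $\bar F(\underline P)=0$. Both limits are star pressures, and by (a) they are the extreme ones.

By Lemma 3.8(c), $\Lambda_n^K$ decreases to $\max\{Q^K_{\max}(\underline P),Q^K_{\max}(\bar P)\}$. The value $Q^K_{\max}(\bar P)$ is attained by the solution corresponding to the zero $\bar P$ of $\underline F$. The other value can be larger only if $\underline P<p^K$. In that case it is attained by the solution at $\underline P$, by Proposition 3.7(b).

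*Proof of (c).* Fix one side and write $t=p-p_0\in(0,\bar P_0-p_0]$. The hypothesis and (2.2) give $\Phi_H\le1/t$. Hence $|V_1-V_2|\le At$ implies
$$|\operatorname{env}G[V_1]-\operatorname{env}G[V_2]|\le At/2.$$
Compressive waves are therefore unique. On the initial bracket we have $\underline F=\bar F=:F$, and by Lemma 3.5 both residuals differ from $F$ by $O(2^{-n/2})$, uniformly.

We next bound the slope of $F$ from below. For $r\ge0$, put
$$X(t,r)=v_0-\Phi(p_0+t,\;h_0+v_0t-r)\ge0.$$
This function is nondecreasing in $r$. Let $\bar c$ be the maximum of $c$ on $\mathcal D([\underline P_0,\bar P_0])$. By (2.2),
$$\partial_t(tX)=X(1-t\Phi_H)+t/c^2\ge t/\bar c^{\,2}. \tag{4.3}$$

For the wave to $P=p_0+\Pi$, set $z_\Pi(\tau)=\Pi\,(v_0-V(p_0+\Pi\tau))$ on $[0,1]$. Then $f(P)=\int_0^1\sqrt{z_\Pi'}$, and $z_\Pi$ is the convex envelope of
$$\tau\mapsto\Pi\,X\Big(\Pi\tau,\int_0^\tau z_\Pi\Big).$$
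Let $P_1=p_0+\Pi_1>P$. By (4.3), induction on the iterates starting from $z=0$ gives $z_{\Pi_1}\ge z_\Pi$. One more application of the fixed-point relation gives
$$z_{\Pi_1}\ge z_\Pi+\alpha\tau,\qquad \alpha=\frac{\Pi_1^2-\Pi^2}{2\bar c^{\,2}}.$$
Lemma 3.5 and Jensen's inequality yield $f(P_1)^2\ge f(P)^2+\alpha$. Since $f(P)+f(P_1)\le(\Pi+\Pi_1)/\underline c$, we conclude that
$$f(P_1)-f(P)\ge\frac{\underline c}{2\bar c^{\,2}}(P_1-P).$$

Together with Proposition 3.7(c), this shows that all difference quotients of $F$ on the initial bracket are at least some $\kappa\in(0,1/Z]$. The solution is thus unique, and
$$0\le\bar P_{n+1}-p^*\le(1-Z\kappa)(\bar P_n-p^*)+O(2^{-n/2}).$$
The same estimate holds for $p^*-\underline P_n$. ∎

## 5. The Noble–Abel stiffened gas

### 5.1. The optimal bound

For this equation of state, direct computation gives
$$\mathcal H(v_0-\delta,p_0+\Pi)=\Big(\theta-\frac\delta2\Big)\Pi-\frac{\gamma y_0\delta}{\gamma-1}-\int_0^\delta\beta(v_0-\delta+z)\,(\theta-z)\,dz.$$
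The domain of $\chi$ is the range $\delta<2\theta$. On this range, if $0\le\beta\le M$ on $[v_0-\delta,v_0]$, then
$$\mathcal H(v_0-\delta,p_0+\Pi)\ge\Big(\theta-\frac\delta2\Big)\big(\Pi-\delta\chi(\delta)\big). \tag{5.1}$$
Equality holds for the step function with $\beta=M$ where $z<\theta$ and $\beta=0$ where $z>\theta$.

*Proof of Theorem 2.4.* We first show that each outer wave of an admissible solution satisfies
$$Q[V]\le Q_M(p^*),\qquad f[V]\ge f_M(p^*), \tag{5.2}$$
the second inequality whenever its right side is defined.

*Compressive waves.* If $Q[V]=c_0$, the first inequality is clear. Otherwise let $\Pi_1,\delta_1$ be the jumps of the leading shock. Suppose $\delta_1<\delta_M(p_0+\Pi_1)$.

The alternative (3.2) holds with $\tilde\Pi=\bar y-y_0$ and $\tilde\delta=v_0-\bar v$. If $\Pi_1>\tilde\Pi$, it gives $\delta_1<\tilde\delta$. If $\Pi_1\le\tilde\Pi$, then $\delta_1<\delta_M(p_0+\tilde\Pi)\le\tilde\delta$, because $M=0$ gives the hydrodynamical Hugoniot curve. In either case $\beta\le M$ across the shock, and (5.1) gives $\mathcal H>0$ at its back state. This is a contradiction.

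Hence $Q[V]\le Q_M(p_0+\Pi_1)\le Q_M(p^*)$. By Lemma 3.1(b),
$$f[V]\ge(p^*-p_0)/Q_M(p^*)=f_M(p^*).$$

*Expansive waves.* The proof of Theorem 2.2 gives $Q[V]^2\le c_{{\rm h},0}^2+M=Q_M(p^*)^2$.

Here $c_{\rm h}^2=\gamma y/(v-b)$ increases with $s$ at fixed $v$ and decreases with $v$ at fixed $s$. Lemma 3.1 therefore gives $C(p)\ge c_{\rm h}(V(p),s_0)$. If $Y(v)$ denotes the hydrodynamical isentrope of $W$, this says that $(Y\circ V)'\le1$. Thus $Y(V(p))\ge y_0+p-p_0$.

It follows that $C(p)$ is at least the value of $c_{\rm h}$ on this isentrope at $y=y_0+p-p_0$. Integrating $1/C$ gives $f[V]\ge f_M(p^*)$.

This proves (5.2). If $p^*>\hat P$, then (5.2) and (2.8) give $f[V^L]+f[V^R]>\Delta u$, which is impossible. Hence $p^*\le\hat P$, and the flux bounds follow because $Q_M$ is nondecreasing.

*Optimality.* Assume equality in (2.8), and fix $P<\hat P$ close to $\hat P$. Then $f_M^L(P)+f_M^R(P)<\Delta u$. On each side we choose a smooth $\beta$ as follows. The additive constant in $p_{\rm b}$ is fixed by the data.

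If $P>p_0$, take $\delta$ slightly larger than $\delta_M(P)$, with $M\delta<P-p_0$. Approximate in $L^1$ the step function that gives equality in (5.1). Then
$$\mathcal H(v_0-\delta,P)<0<\mathcal H(v_0,P),$$
so there is a Hugoniot state at pressure $P$ with volume jump less than $\delta$. Proposition 3.6(b) and Lemma 3.5 give
$$\underline f(P)\le\sqrt{(P-p_0)\delta},\qquad Q_{\max}(P)\ge\sqrt{(P-p_0)/\delta}.$$
The right sides are arbitrarily close to $f_M(P)$ and $Q_M(P)$.

If $P\le p_0$, take $\beta$ nonincreasing, equal to $M$ for $v\le v_0$ and to $0$ for $v\ge v_0+\eta$. The isentrope is then convex, so it is the admissible wave. Its velocity change tends to $f_M(P)$ as $\eta\to0$, and $c_0=Q_M(P)$.

With these choices, $\underline F(P)<0$. Neither Lemma 3.8 nor the proof of (4.1) for $n=0$ requires the two sides to share a law. By lower semicontinuity and (4.1), there is a largest $p^*\ge P$ with $\underline F(p^*)\le0$. Lemma 3.8(a) shows that $\underline F(p^*)=0$.

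The corresponding solution has head fluxes $Q^K_{\max}(p^*)$. These are at least $Q_M^K(P)$, up to an arbitrarily small error. Letting $P\uparrow\hat P$ proves optimality. For mirror-symmetric data, the two choices of law can be made equal. ∎

### 5.2. Numerical illustrations

The table lists $\max\{|\lambda_1^-|,|\lambda_3^+|\}$ for three configurations of [4, Sect. 5] to which the iteration of [4] does not apply. The first two numerical columns are taken from that paper. The last two are evaluations of (2.3) with (2.4) and with the root of (2.8), using the same maxima of $\beta$.

| Configuration | Exact | [4, Thm. 2.1] | Theorem 2.2 | Theorem 2.4 |
|---|---|---|---|---|
| C2 (shock, compressive fan) | 2.579 | 3.725 | 2.719 | 2.615 |
| C5 (two expansive shocks) | 2.157 | 4.179 | 3.150 | 3.124 |
| C9 (two shock–fan composites) | 2.874 | 4.600 | 3.366 | 3.064 |

## 6. Conclusion

The general bound of [4] holds with the sharp constant one, at no additional cost. For a Noble–Abel stiffened gas, a single pressure equation gives the best bound available from the maximal barotropic stiffness. With the full barotropic law, the iteration (2.7) converges to the best possible bound for arbitrary composite waves.

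The iteration acts on functions of one variable and is more expensive than the two direct bounds. We have not studied its discretization, and we prove a rate only under the condition of Theorem 2.3(c). For equations of state with a spinodal region, Remark 4.1 covers monotone outer waves, while nonmonotone nonclassical waves are not treated.
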